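\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\depth{\operatorname{depth}}
\def\grade{\operatorname{grade}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{\mathbf{R}Hom}}
\def\id{\operatorname{id}}
\def\pd{\operatorname{pd}}
\def\Gdim{\operatorname{G-dim}}
\def\Gid{\operatorname{Gid}}
\def\Hdim{\operatorname{H-dim}}
\def\Hid{\operatorname{Hid}}
\def\Rfd{\operatorname{Rfd}}
\def\rfd{\operatorname{rfd}}
\def\spec{\operatorname{Spec}}
\def\Db{\mathsf{D}^{\mathrm{b}}}
\def\lt{\otimes^{\mathbf{L}}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}

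\begin{document}
\title[Ext modules of finite homological dimension]{A short proof of Kimura's theorems on Ext modules of finite homological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be nonzero finitely generated modules over a commutative Noetherian local ring $R$.
Kimura proved that if $N$ has finite projective dimension and $\operatorname{Ext}^i_R(M,N)$ has finite (Gorenstein) projective dimension for $0\le i\le\operatorname{Rfd}_RM$, then so does $M$. He also proved a counterpart for (Gorenstein) injective dimension.
We derive both theorems from a single comparison of depths, applied to the complex $\operatorname{\mathbf{R}Hom}_R(N,M)$.
The argument needs the Ext modules only up to the small restricted flat dimension of $M$, which never exceeds the depth of $R$.
\end{abstract}
\maketitle

\section{Introduction}

In what follows, $(R,\m,k)$ is a commutative Noetherian local ring, and $M$ and $N$ are nonzero finitely generated $R$-modules.
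The pair $(\Hdim,\Hid)$ stands for either $(\pd,\id)$ or its Gorenstein version $(\Gdim,\Gid)$.

What do finitely many of the modules $\Ext^i_R(M,N)$ reveal about the homological dimensions of $M$ and $N$?
Suppose that $\pd_RN<\infty$ and that the first few of these modules have finite $\Hdim$.
One expects $M$ to have finite $\Hdim$ too.
The case $N=R$ was studied by Dey, Holanda and Miranda-Neto \cite{DHM} and by Holanda, Jorge-P\'erez and Mendoza-Rubio \cite{HJM}, who also settled the Cohen--Macaulay case.
Kimura \cite[Theorem 1.1]{K} confirmed the expectation over every local ring, using the Ext modules up to degree
$$
\Rfd_RM=\sup\{\depth R_\p-\depth M_\p\mid\p\in\spec R\},
$$
and he obtained an injective counterpart \cite[Theorem 1.2]{K}.

The purpose of this paper is to give one short proof of both theorems.
It yields the first of them with the small restricted flat dimension
$$
\rfd_RM=\sup\{\grade\p-\depth M_\p\mid\p\in\spec R\}
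$$
in place of $\Rfd_RM$, where $\grade\p$ is the maximal length of an $R$-regular sequence in $\p$.
As $\grade\p$ is at most both $\depth R_\p$ and $\depth R$, one has $\rfd_RM\le\min\{\Rfd_RM,\depth R\}$.
Thus the following two statements contain Kimura's theorems.

\begin{thm}{\rm [Corollary \ref{proj}]}\label{main1}
If $\pd_RN<\infty$ and $\Hdim_R\Ext^i_R(M,N)<\infty$ for $0\le i\le\rfd_RM$, then $\Hdim_RM<\infty$.
\end{thm}

\begin{thm}{\rm [Corollary \ref{inj}]}\label{main2}
If $\id_RM<\infty$ and $\Hdim_R\Ext^i_R(M,N)<\infty$ for $0\le i\le\depth R-\depth M$, then $\Hid_RN<\infty$, provided that $R$ has a dualizing complex when $\Hdim=\Gdim$.
\end{thm}

Kimura first assumes that the higher Ext modules have finite length. He tensors an unbounded mapping cone with a dualizing complex and analyzes the result term by term. An induction on prime ideals then removes the finite length assumption.
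The injective case takes a second argument of the same kind, which involves Gorenstein flat dimension and the Cohen--Macaulayness of $R$ (Bass's conjecture).

Our idea is to interchange $M$ and $N$.
In both theorems the complex $Y=\RHom_R(N,M)$ is bounded, and its dual $Y^*=\RHom_R(Y,R)$ is $\RHom_R(M,N)$.
The hypothesis says that a truncation $P$ of $Y^*$ has finite $\Hdim$.
The cone of the natural morphism $Y\to P^*$ is a bounded complex with finitely generated cohomology, and two depth estimates show that it is zero.
There is no base case and no induction.
Theorem \ref{main1} uses neither completion nor a dualizing complex. In Theorem \ref{main2} these serve only to pass to the same situation by duality.

Several ingredients come from earlier work.
Truncating $\RHom_R(M,N)$ is also the first step in \cite[Theorem 3.3]{K}.
Writing $\RHom_R(M,N)$ as a dual, and exchanging the projective and injective cases by Grothendieck duality, are steps in the work of Christensen and Soto Levins \cite[Theorem 2.6 and Corollary 2.7]{CS}. They assume that the whole complex $\RHom_R(M,N)$ has finite dimension, whereas the difficulty here is that nothing is assumed about the higher Ext modules.
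The depth count that overcomes this difficulty is in the spirit of the acyclicity lemma of Peskine and Szpiro \cite{PS}.

Section 2 fixes notation, lists the standard facts that we use, and recalls some questions from \cite{HJM,K}.
Section 3 contains the proofs.
Section 4 gives two examples on the range of degrees in Theorem \ref{main1}.

\section{Notation and Motivation}

We first set up the language of complexes.

\begin{dfn}
Complexes are indexed cohomologically and regarded as objects of the derived category of $R$.
We write $\inf X$ and $\sup X$ for the infimum and supremum of $\{i\mid H^i(X)\ne0\}$, so that $\inf0=\infty$ and $\sup0=-\infty$.
Boundedness always refers to cohomology, and $\Db(R)$ consists of the bounded complexes with finitely generated cohomology modules.
We put
$$
\depth X=\inf\RHom_R(k,X),\qquad X^*=\RHom_R(X,R),
$$
and we write $\delta_X\colon X\to X^{**}$ for the biduality morphism. It is natural in $X$ and satisfies $(\delta_X)^*\circ\delta_{X^*}=1$.
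The depth of $X_\p$ is taken over $R_\p$.
The zero module has finite $\Hdim$.
\end{dfn}

The next remark collects the background needed for the proofs.

\begin{rem}\label{facts}
Let $X,X'\in\Db(R)$.

(1) One has $\pd_RX<\infty$ if and only if $X$ is perfect, if and only if $k\lt_RX$ is bounded.
One has $\Gdim_RX<\infty$ if and only if $X^*$ is bounded and $\delta_X$ is an isomorphism \cite[(2.3.8)]{C}. Perfect complexes satisfy this condition.
It follows that the complexes of finite $\Hdim$ form a triangulated subcategory of $\Db(R)$ that is closed under $(-)^*$.
In particular, $X$ has finite $\Hdim$ if all the $H^i(X)$ do.

(2) If $Q$ is perfect, then $\RHom_R(Q,X)\cong Q^*\lt_RX$ and $\RHom_R(X,Q)\cong Q\lt_RX^*$. Moreover $(Q\lt_RX)^*\cong Q^*\lt_RX^*$, and $\delta_{Q\lt_RX}$ is identified with $Q\lt_R\delta_X$.

(3) Let $W$ be a nonzero complex that is bounded below, and put $a=\inf W$.
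Then $\depth W\ge a$. Equality holds if $\m$ is associated to $H^a(W)$, because $H^a(\RHom_R(k,W))=\Hom_R(k,H^a(W))$.
If $Z$ is the cone of a morphism $X\to X'$, then the long exact sequence gives $\depth Z\ge\min\{\depth X-1,\depth X'\}$.
Finally,
\begin{equation}\label{depth}
\depth\RHom_R(X,X')=\depth X'-\sup X.
\end{equation}
Indeed, $\RHom_R(k,\RHom_R(X,X'))\cong\RHom_k(k\lt_RX,\RHom_R(k,X'))$, and $\sup(k\lt_RX)=\sup X$ by Nakayama's lemma.

(4) For each $\p\in\spec R$ one has $\grade\p=\min\{\depth R_\q\mid\p\subseteq\q\in\spec R\}$; see \cite[Proposition 1.2.10]{BH}.

(5) Suppose that $R$ has a dualizing complex $D$, as it does when it is complete.
The functor $(-)^\dagger=\RHom_R(-,D)$ is a duality on $\Db(R)$ with $\RHom_R(X,X')\cong\RHom_R(X'^\dagger,X^\dagger)$. Furthermore, $\Hid_RX<\infty$ if and only if $\Hdim_RX^\dagger<\infty$.
See \cite[18.2.3, 19.1.7, 19.1.12, 19.1.13, 19.4.27]{CFH}, or the summary in \cite[1.1]{CS}.

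(6) If $L$ and $L'$ are nonzero finitely generated modules with $\id_RL'<\infty$, then $\sup\RHom_R(L,L')=\depth R-\depth L$. This is Ischebeck's formula \cite{I}; see also \cite[Exercise 3.1.24]{BH}.

Items (5) and (6) are used only for statements about injective dimensions.
\end{rem}

The invariants $\Rfd$ and $\rfd$ were studied by Christensen, Foxby and Frankild \cite{CFF}. We need only the formulas in the introduction.
The choice between them matters for the following questions.

\begin{ques}\cite[Section 6]{HJM}\label{qHJM}
Put $t=\depth R$.
\begin{enumerate}[\rm(1)]
\item Let $\pd_RN<\infty$ and $\Hdim_R\Ext^i_R(M,N)<\infty$ for $0\le i\le t$. Must $\Hdim_RM$ be finite? Must it be zero if, in addition, $\Ext^i_R(M,N)=0$ for $1\le i\le t$?
\item Let $\pd_R\Ext^i_R(M,N)<\infty$ for $0\le i\le t$. Are $\pd_RM$ and $\pd_RN$ simultaneously finite? Are $\id_RM$ and $\id_RN$?
\end{enumerate}
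\end{ques}

\begin{ques}\cite[Remark 3.11]{K}\label{qK}
Does Theorem \ref{main1} hold with the range $0\le i\le\depth R-\depth M$?
\end{ques}

For projective dimensions, Kimura answers Question \ref{qHJM} with $t$ replaced by $\Rfd_RM$, which can be larger than $t$ (Example \ref{ex1}).
Corollary \ref{answers} answers it as posed.
Question \ref{qK} has a negative answer (Example \ref{ex2}).

\section{Main results}

We start with a known descent lemma; see \cite[Theorem 4.2]{F} and \cite[Corollary 4.4 and Theorem 4.5]{AIL}.
To keep the paper self-contained we include a proof, whose Koszul complex argument goes back to Foxby and Iyengar \cite{FI}.

\begin{lem}\label{descent}
Let $A,B\in\Db(R)$ with $B$ perfect and nonzero, and put $Y=\RHom_R(B,A)$.
Then $Y\in\Db(R)$ and $Y^*\cong\RHom_R(A,B)$.
If $\Hdim_RY<\infty$, then $\Hdim_RA<\infty$.
\end{lem}

\begin{proof}
By Remark \ref{facts}(2) we have $Y\cong B^*\lt_RA$ and $Y^*\cong B\lt_RA^*\cong\RHom_R(A,B)$, which gives the first assertion.
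If $Y$ is perfect, then $k\lt_RY\cong(k\lt_RB^*)\otimes_k(k\lt_RA)$ is bounded. The first factor is nonzero, so $k\lt_RA$ is bounded and $A$ is perfect.

For the G-dimension, let $Q$ be a nonzero perfect complex and $W$ any complex with finitely generated cohomology modules. We claim that
\begin{equation}\label{sup}
\sup Q+\sup W\le\sup(Q\lt_RW).
\end{equation}
Let $K$ be the Koszul complex on generators of $\m$.
For $x\in\m$, the module $H^i(W)/xH^i(W)$ embeds in the $i$th cohomology of the cone of $x\colon W\to W$. Repeated use of Nakayama's lemma therefore gives $\sup W\le\sup(K\otimes_RW)$.
Since $K$ has finite length cohomology in nonpositive degrees, it is a finite iterated extension of complexes $k[j]$ with $j\ge0$, and so $\sup(K\otimes_RW)\le\sup(k\lt_RW)$.
Hence
$$
\sup Q+\sup W\le\sup(k\lt_RQ)+\sup(k\lt_RW)=\sup(k\lt_RQ\lt_RW)\le\sup(Q\lt_RW).
$$

Now let $\Gdim_RY<\infty$.
Then $B\lt_RA^*$ is bounded, so $A^*$ is bounded by \eqref{sup}.
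If $C$ is the cone of $\delta_A$, then $B^*\lt_RC$ is the cone of $\delta_Y$, which is zero. Thus $C=0$ by \eqref{sup}, and $\Gdim_RA<\infty$.
\end{proof}

The following theorem is the heart of the paper.

\begin{thm}\label{key}
Let $Y\in\Db(R)$, and let $r$ be an integer with $\depth Y_\p\ge\grade\p-r$ for all $\p\in\spec R$.
If $\Hdim_RH^i(Y^*)<\infty$ for all $i\le r$, then $\Hdim_RY<\infty$.
\end{thm}

\begin{proof}
Let $\iota\colon P=\tau^{\le r}(Y^*)\to Y^*$ be the canonical truncation.
By Remark \ref{facts}(1), both $P$ and $P^*$ are complexes in $\Db(R)$ of finite $\Hdim$, and $\delta_P$ is an isomorphism.
Put $\theta=\iota^*\circ\delta_Y$ and form an exact triangle
$$
Y\xrightarrow{\ \theta\ }P^*\longrightarrow Z\longrightarrow Y[1]
$$
in $\Db(R)$. It suffices to prove that $Z=0$.

We have $\theta^*\circ\delta_P=(\delta_Y)^*\circ\delta_{Y^*}\circ\iota=\iota$, so dualizing gives an exact triangle $Z^*\to P\xrightarrow{\iota}Y^*\to Z^*[1]$.
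The map $H^i(\iota)$ is bijective for $i\le r$ and injective for $i=r+1$. Hence $\inf Z^*\ge r+2$.

Suppose that $Z\ne0$.
Put $a=\inf Z$, choose an associated prime $\p$ of $H^a(Z)$, and put $g=\grade\p$.
By \eqref{depth} we have $\depth(P^*)_\p=\depth R_\p-\sup P_\p\ge g-r$.
So Remark \ref{facts}(3) yields
$$
a=\depth Z_\p\ge\min\{\depth Y_\p-1,\ \depth(P^*)_\p\}\ge g-r-1.
$$
Choose a prime $\q\supseteq\p$ with $\depth R_\q=g$.
Then $H^a(Z)_\q\ne0$, and \eqref{depth} yields
$$
r+2\le\inf Z^*\le\depth(Z^*)_\q=g-\sup Z_\q\le g-a\le r+1.
$$
This is a contradiction.
\end{proof}

Both theorems of the introduction follow by taking $Y=\RHom_R(N,M)$.
Note that \eqref{depth} gives
\begin{equation}\label{swap}
\depth\RHom_R(N,M)_\p\ge\depth M_\p\quad\text{for all }\p\in\spec R.
\end{equation}

\begin{cor}\label{proj}
Let $\pd_RN<\infty$ and $\Hdim_R\Ext^i_R(M,N)<\infty$ for $0\le i\le\rfd_RM$. Then $\Hdim_RM<\infty$.
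\end{cor}

\begin{proof}
Lemma \ref{descent} with $(A,B)=(M,N)$ shows that $Y=\RHom_R(N,M)$ lies in $\Db(R)$ and that $H^i(Y^*)\cong\Ext^i_R(M,N)$.
By \eqref{swap}, Theorem \ref{key} applies with $r=\rfd_RM$.
Thus $\Hdim_RY<\infty$, and Lemma \ref{descent} gives $\Hdim_RM<\infty$.
\end{proof}

\begin{cor}\label{inj}
Let $\id_RM<\infty$ and $\Hdim_R\Ext^i_R(M,N)<\infty$ for $0\le i\le\depth R-\depth M$.
When $\Hdim=\Gdim$, suppose also that $R$ has a dualizing complex.
Then $\Hid_RN<\infty$.
\end{cor}

\begin{proof}
When $\Hdim=\pd$, the hypotheses and the conclusion are unaffected by completion. So in either case we may assume that $R$ has a dualizing complex.
Then $M^\dagger$ is perfect and nonzero.
Lemma \ref{descent} with $(A,B)=(N^\dagger,M^\dagger)$ shows that $Y=\RHom_R(M^\dagger,N^\dagger)\cong\RHom_R(N,M)$ lies in $\Db(R)$ and that
$$
Y^*\cong\RHom_R(N^\dagger,M^\dagger)\cong\RHom_R(M,N).
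$$
Put $r=\depth R-\depth M$. For $\p$ in the support of $M$, Remark \ref{facts}(6) gives
$$
\depth R_\p-\depth M_\p=\sup\RHom_R(M,M)_\p\le\sup\RHom_R(M,M)=r.
$$
Together with \eqref{swap}, this shows that Theorem \ref{key} applies.
Thus $\Hdim_RY<\infty$, and Lemma \ref{descent} gives $\Hdim_RN^\dagger<\infty$. That is, $\Hid_RN<\infty$.
\end{proof}

This completes the proofs of Theorems \ref{main1} and \ref{main2}.
We close the section by returning to Question \ref{qHJM}.
The two implications below that do not come from these theorems are due to \cite{HJM}.

\begin{cor}\label{answers}
Every part of Question \ref{qHJM} has an affirmative answer. In part {\rm(2)}, it suffices to impose the hypothesis for $0\le i\le\rfd_RM$.
\end{cor}

\begin{proof}
Recall that $t-\depth M\le\rfd_RM\le t$.

(1) Corollary \ref{proj} shows that $h=\Hdim_RM$ is finite.
Then $h=\sup M^*=t-\depth M$ by \cite[(1.2.7) and (1.4.8)]{C}.
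As $\RHom_R(M,N)\cong N\lt_RM^*$, we get $\Ext^h_R(M,N)\cong N\otimes_R\Ext^h_R(M,R)\ne0$.
So $h=0$ under the additional assumption.

(2) Corollaries \ref{proj} and \ref{inj} give one implication of each equivalence.
For the other two, suppose that $\pd_RM<\infty$ or $\id_RN<\infty$.
Then $\Ext^i_R(M,N)=0$ for $i>t-\depth M$, by the Auslander--Buchsbaum formula or by Remark \ref{facts}(6). Hence $\RHom_R(M,N)$ is perfect.
In the first case, Lemma \ref{descent} with $(A,B)=(N,M)$ gives $\pd_RN<\infty$.
In the second, we complete $R$ and apply that lemma with $(A,B)=(M^\dagger,N^\dagger)$ to obtain $\id_RM<\infty$.
\end{proof}

\section{Examples}

The first example shows that the range of degrees in Theorem \ref{main1} can be strictly shorter than the one in \cite{K}.

\begin{ex}\label{ex1}
Let $R=k[[x,y,z]]/(x^2,xy,xz)$, $\p=(x,y)R$ and $M=R/\p$.
Since $x\m=0$, we have $\depth R=0$ and hence $\rfd_RM=0$.
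On the other hand, $R_\p$ is a discrete valuation ring with residue field $M_\p$, so $\Rfd_RM\ge1$.
\end{ex}

The second shows that the range cannot be cut down to $0\le i\le\depth R-\depth M$, even when $N=R$.

\begin{ex}\label{ex2}
Let $R=k[[x,y,z,w]]/((x,y)\cap(z,w))$ and $M=R/(x,y,z)\cong k[[w]]$.
The exact sequence
$$
0\to R\to k[[z,w]]\oplus k[[x,y]]\to k\to0
$$
shows that $\depth R=1=\depth M$.
The element $x+z$ is a nonzerodivisor on $R$ and annihilates $M$, so $\Hom_R(M,R)=0$.
Thus $\Ext^i_R(M,R)$ has finite projective dimension for $0\le i\le\depth R-\depth M=0$.
If $\Gdim_RM$ were finite, it would equal $\depth R-\depth M=0$. Then $M$ would be reflexive, contradicting $\Hom_R(M,R)=0$.
Hence $\Gdim_RM=\pd_RM=\infty$, and the answer to Question \ref{qK} is negative.
Here $\rfd_RM=1$, so the bound in Theorem \ref{main1} cannot be lowered by one either.
Replacing $M$ by $M\oplus R$ gives an example in which $\Hom_R(M,R)$ is nonzero and free.
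\end{ex}

\end{document}
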